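# A short proof of existence, uniqueness, cross-slip and fine cross-slip for systems of screw dislocations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blass, Fonseca, Leoni and Morandotti proved short-time existence, uniqueness, cross-slip and fine cross-slip for the Cermelli–Gurtin model of screw dislocations. We reprove these theorems under the same hypotheses, without quoting any result on discontinuous differential equations. Every forward uniqueness statement follows from one Gronwall inequality for a quadratic form. The argument covers any number of dislocations in simultaneous fine cross-slip, whereas the original proof covers two. We also show that the singular sets of the original paper are empty when there are at least two dislocations.

## 1. Introduction

### The model

Let $\mathcal G\subset S^1$ be a finite set of glide directions that spans $\mathbb R^2$ and satisfies $\mathcal G=-\mathcal G$. Let $D\subset\mathbb R^{2N}$ be the open set of configurations $Z=(z_1,\dots,z_N)$ of distinct points in a planar domain $\Omega$. The Peach–Köhler forces are
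$$j=(j_1,\dots,j_N)=-\nabla U,$$
where the renormalized energy $U$ is smooth on $D$ (see [4]; we verify this in Section 5). Until Section 5 we use only that $U\in C^3(D)$. Put
$$a_i(Z)=\max_{g\in\mathcal G}j_i(Z)\cdot g\ \ge 0,\qquad \mathcal G_i(Z)=\{g\in\mathcal G: j_i(Z)\cdot g=a_i(Z)\}.$$
The maximal dissipation law of Cermelli and Gurtin [2], as formulated in [1], is
$$\dot Z\in\operatorname{co}F(Z),\qquad F(Z)=\prod_{i=1}^N a_i(Z)\,\mathcal G_i(Z).\tag{1}$$
A solution is an absolutely continuous curve satisfying (1) almost everywhere. *Forward uniqueness* at $Z_0$ means that, for some $\delta>0$, any two solutions with $Z(0)=Z_0$ agree on $[0,\delta]$ wherever both are defined. *Backward uniqueness* is the same statement on $[-\delta,0]$.

Suppose that no force $j_i(Z_0)$ vanishes. Then $a_i(Z_0)>0$, and $\mathcal G_i(Z_0)$ has one or two elements, since it lies on a line and on a circle. Let $I$ be the set of indices for which it has two elements $g_i^\pm$, and put
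$$h_i(Z)=j_i(Z)\cdot(g_i^+-g_i^-)\qquad(i\in I).$$
Near $Z_0$, the set $\{h_i=0\}$ is the *ambiguity set* of the $i$-th dislocation. For $\sigma\in\{\pm1\}^I$ define
$$f^\sigma(Z)=\big((j_i(Z)\cdot g_i)\,g_i\big)_{i=1}^N,\qquad p_i^\sigma=\nabla h_i(Z_0)\cdot f^\sigma(Z_0).$$
Here $g_i=g_i^{\sigma_i}$ for $i\in I$, and otherwise $g_i$ is the only element of $\mathcal G_i(Z_0)$. When $|I|=1$ we write $h$, $f^\pm$, $p^\pm$.

### Known results

The main results of Blass, Fonseca, Leoni and Morandotti [1] are the following five theorems, numbered as in the arXiv version. The last four assume that no $j_i(Z_0)$ vanishes and that $\nabla h_i(Z_0)\ne0$ for $i\in I$. They are stated in [1] with the unit normals $\nabla h_i/|\nabla h_i|$, which give the same signs.

* **(E) Existence** (Theorem 2.15). If $\overline B(Z_0,r)\subset D$ and $m=\max_{\overline B(Z_0,r)}|j|$, there is a solution on $[-r/m,r/m]$ with $Z(0)=Z_0$.
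* **(U) Uniqueness** (Theorem 2.19). If $|I|=1$, and $p^->0$ or $p^+<0$, then forward uniqueness holds.
* **(C) Cross-slip** (Theorem 2.21). If $|I|=1$ and both $p^\pm$ are positive, then forward and backward uniqueness hold, and the solution passes from $\{h<0\}$ to $\{h>0\}$. If both are negative, the same holds with the sides exchanged.
* **(F1) Fine cross-slip** (Theorem 2.22). If $|I|=1$ and $p^+<0<p^-$, then forward uniqueness holds. For small $t\ge0$ the solution stays in $\{h=0\}$ and satisfies
$$\dot Z=\alpha f^++(1-\alpha)f^-,\qquad \alpha=\frac{f^-\cdot\nabla h}{(f^--f^+)\cdot\nabla h}\in(0,1).\tag{2}$$
* **(F2) Double fine cross-slip** (Theorem 3.1). If $|I|=2$ and $\sigma_ip_i^\sigma<0$ for all $i\in I$ and all $\sigma$, then forward uniqueness holds, and the solution stays in both ambiguity sets for small $t\ge0$.

The proofs in [1] quote Filippov's theorems on existence, uniqueness and crossing [3]. Statement (F1) also needs an argument in graph coordinates. Statement (F2) needs a nested case analysis of exit times and a $2\times2$ determinant estimate. Remark 3.2 of [1] notes that uniqueness for more than two surfaces would require a different argument.

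Bonaschi, van Meurs and Morandotti [5] and Alicandro, De Luca, Garroni and Ponsiglione [6] later identified (1) as a generalized gradient flow and constructed solutions by minimizing movements. I know of no other proof of the uniqueness statements.

### What is new

Call an index $i\in I$

* *crossing* if the numbers $p_i^\sigma$, $\sigma\in\{\pm1\}^I$, are all positive or all negative;
* *attracting* if $\sigma_ip_i^\sigma<0$ for all $\sigma$;
* *compressive* if $p_i^\sigma<p_i^{-\sigma}$ whenever $\sigma_i=+1$.

Every attracting index is compressive.

**Theorem.** *Suppose that no $j_i(Z_0)$ vanishes. There is $\delta>0$ such that the following hold for all solutions with $Z(0)=Z_0$, wherever they are defined.*

*(a) If $i$ is crossing, then $h_i(Z(t))$ is strictly monotone on $[-\delta,\delta]$. It increases if the $p_i^\sigma$ are positive and decreases if they are negative.*

*(b) If $i$ is attracting, then $h_i(Z(t))=0$ on $[0,\delta]$.*

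*(c) If each $i\in I$ is crossing or compressive, then forward uniqueness holds. If each is crossing, then backward uniqueness holds too.*

The Theorem implies (U), (C), (F1) and (F2). It puts no restriction on $|I|$, and it allows some dislocations to cross-slip at the moment when others fine cross-slip.

The simplification comes from the Lemma in Section 3. It compares two solutions without asking when they touch or leave an ambiguity set, so tangencies and intersections need no separate treatment.

The pairing $(Z-W)\cdot(\nabla U(Z)-\nabla U(W))$ used there comes from uniqueness proofs for rate-independent systems with uniformly convex energy [8, 9]. Our energy is not convex. The new observation is that convexity is needed only in the directions in which the velocity jumps, and that the sign conditions of [1] supply it.

The proof of (E) is the classical Euler polygon argument (compare [3]), included to make the paper self-contained.

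## 2. Existence

Finitely many strict inequalities $j_i(Y)\cdot g<a_i(Y)$ persist under small changes of $Y$. Hence, for every $Y\in D$,
$$\mathcal G_i(Z)\subset\mathcal G_i(Y)\quad\text{for all $i$ and all $Z$ near $Y$.}\tag{3}$$

**Proof of (E).** Only continuity of $j$ is used. If $m=0$, take the constant curve. Otherwise let $T=r/m$. Let $Z_n$ be an Euler polygon on $[0,T]$ starting at $Z_0$: on each time step of length $T/n$, its velocity is an element of $F$ at the starting point of that step. Since $a_i\le|j_i|$, the polygons are $m$-Lipschitz and stay in $\overline B(Z_0,r)$. By Arzelà–Ascoli, a subsequence converges uniformly to a Lipschitz curve $Z$.

Fix $t\in(0,T)$ where $\dot Z(t)$ exists. Let $K$ be the closed $\varepsilon$-neighbourhood of $\operatorname{co}F(Z(t))$. By (3) and continuity of the $a_i$, we have $F(Y)\subset K$ for $Y$ near $Z(t)$. So for small $s>0$ and large $n$, all velocities of $Z_n$ on $[t,t+s]$ lie in $K$. Since $K$ is convex, it contains their average $(Z_n(t+s)-Z_n(t))/s$.

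Letting $n\to\infty$, then $s\to0$, then $\varepsilon\to0$ gives $\dot Z(t)\in\operatorname{co}F(Z(t))$. For negative times, apply the same argument to $-F$. ∎

## 3. The uniqueness estimate

Write $H_0=\nabla^2U(Z_0)$. Constants denoted by $C$ may change from line to line, but do not depend on the solutions.

**Lemma.** *Let $\Gamma_1,\dots,\Gamma_N\subset\mathcal G$ be nonempty, and suppose that $H_0$ is positive definite on the possibly trivial subspace*
$$V=\prod_{i=1}^N\operatorname{span}\{g-g':g,g'\in\Gamma_i\}.$$
*Then there are a closed ball $B\subset D$ about $Z_0$ and a constant $C$ with the following property. If $Z,W:[0,T]\to B$ are solutions, and $\mathcal G_i(Z(t))\cup\mathcal G_i(W(t))\subset\Gamma_i$ for all $i$ and all $t\in(0,T]$, then*
$$|Z(t)-W(t)|\le Ce^{Ct}\,|Z(0)-W(0)|.$$

**Proof.** Let $P$ be the orthogonal projection onto $V^\perp$. The matrix $H_0+MP$ is positive definite for some $M>0$ (this is Finsler's lemma [10]). Indeed, otherwise there are unit vectors $x_n$ with $x_n\cdot H_0x_n+n|Px_n|^2\le0$, and any limit point is a unit vector $x\in V$ with $x\cdot H_0x\le0$. Choose $B$ and $c>0$ so that $\nabla^2U+MP\ge c\,\mathrm{Id}$ on $B$.

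Put
$$y=Z-W,\qquad H(t)=\int_0^1\nabla^2U\big(W(t)+s\,y(t)\big)\,ds.$$
Then $H$ is symmetric and $Hy=j(W)-j(Z)$. Since $U\in C^3$ and speeds in $B$ are bounded, $H$ is Lipschitz in $t$ with $|\dot H|\le C$. We claim that, almost everywhere,
$$\dot y\cdot Hy\le0\qquad\text{and}\qquad|P\dot y|\le C|y|.\tag{4}$$

The first inequality is the monotonicity behind the gradient flow formulation of [5, 6]. Let $a=a_i(Z)$, $a'=a_i(W)$, $g\in\mathcal G_i(Z)$ and $g'\in\mathcal G_i(W)$. Since $g\cdot j_i(W)\le a'$ and $g'\cdot j_i(Z)\le a$,
$$(ag-a'g')\cdot\big(j_i(Z)-j_i(W)\big)\ge a^2-2aa'+a'^2\ge0.$$
Summing over $i$ and taking convex combinations gives $\dot y\cdot(j(Z)-j(W))\ge0$.

For the second inequality, note that $P$ acts separately on each factor $\mathbb R^2$. In the $i$-th factor it sends all of $\Gamma_i$ to a single vector $c_i$. Hence $P\dot y=\big((a_i(Z)-a_i(W))\,c_i\big)_{i=1}^N$. The $a_i$ are Lipschitz on $B$, so (4) follows.

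Now set $E=y\cdot(H+MP)y$, so that $c|y|^2\le E\le C|y|^2$. By (4),
$$\dot E=2\,\dot y\cdot Hy+y\cdot\dot Hy+2M\,y\cdot P\dot y\le C|y|^2\le CE.$$
Gronwall's inequality finishes the proof. ∎

## 4. Proof of the Theorem and its consequences

Take a closed ball about $Z_0$ on which (3) holds with $Y=Z_0$, and on which each function $\nabla h_i\cdot f^\sigma$ with $p_i^\sigma\neq0$ keeps its sign. Speeds in this ball are bounded, so there is $\delta>0$ such that all solutions starting at $Z_0$ stay in it for $|t|\le\delta$. On the ball, (3) gives
$$F(Z)=\{f^\sigma(Z):\ \sigma_ih_i(Z)\ge0\text{ for all }i\in I\}.\tag{5}$$

**(a) and (b).** By (5), for almost every $t$ the derivative $\frac{d}{dt}h_i(Z)$ is a convex combination of numbers $\nabla h_i\cdot f^\sigma$ with $\sigma_ih_i\ge0$. If $i$ is crossing, these numbers all have the same strict sign, which proves (a). If $i$ is attracting, each satisfies $h_i\,\nabla h_i\cdot f^\sigma\le0$. Hence $\frac{d}{dt}h_i(Z)^2\le0$, and (b) follows from $h_i(Z_0)=0$.

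**(c).** If $i$ is crossing, then by (a) the set $\mathcal G_i(Z(t))$ is the same singleton for all solutions and all $t\in(0,\delta]$. Take this singleton as $\Gamma_i$. For every other $i$, take $\Gamma_i=\mathcal G_i(Z_0)$. By the Lemma, forward uniqueness follows, after decreasing $\delta$, once we show that $H_0$ is positive definite on $V$.

For $k\in I$, let $d_k\in\mathbb R^{2N}$ have $k$-th component $a_k(Z_0)(g_k^+-g_k^-)$ and all other components zero. Then $V$ is spanned by the $d_i$ with $i\in I'$, where $I'\subset I$ is the set of indices that are not crossing. The definitions give
$$a_i(Z_0)\nabla h_i(Z_0)=-H_0d_i,\qquad f^\sigma(Z_0)-f^{-\sigma}(Z_0)=\sum_{k\in I}\sigma_kd_k.$$
So the symmetric matrix $A_{ik}=d_i\cdot H_0d_k$ satisfies
$$\sum_{k\in I}A_{ik}\sigma_k=a_i(Z_0)\,(p_i^{-\sigma}-p_i^\sigma).$$
Each $i\in I'$ is compressive, so the right side is positive whenever $\sigma_i=+1$. Choose the remaining signs so that $A_{ik}\sigma_k=-|A_{ik}|$. This gives $A_{ii}>\sum_{k\ne i}|A_{ik}|$. Using $2|x_ix_k|\le x_i^2+x_k^2$, we obtain for every nonzero $(x_i)_{i\in I'}$
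$$\sum_{i,k\in I'}A_{ik}x_ix_k\ge\sum_{i\in I'}\Big(A_{ii}-\sum_{k\ne i}|A_{ik}|\Big)x_i^2>0.$$
Thus $H_0$ is positive definite on $V$.

If every $i\in I$ is crossing, then by (a) and (5) all solutions satisfy the same equation $\dot Z=f^\sigma(Z)$ on $[-\delta,0]$. Its right side is Lipschitz, so backward uniqueness holds. ∎

**Proof of (U).** If $p^+<p^-$, the index is compressive. Otherwise the hypothesis gives $0<p^-\le p^+$ or $p^-\le p^+<0$, and the index is crossing. In both cases (c) applies. ∎

**Proof of (C), (F1) and (F2).** Statement (C) is (a) and (c) with $|I|=1$. Statement (F2) is (b) and (c) with $|I|=2$.

In (F1), parts (b) and (c) give uniqueness and $h(Z(t))=0$. So almost everywhere $\dot Z$ is a convex combination of $f^\pm$ orthogonal to $\nabla h$. Since $f^+\cdot\nabla h<0<f^-\cdot\nabla h$, this forces (2). The right side of (2) is continuous in $t$, so $Z$ is $C^1$ on $[0,\delta]$ and (2) holds throughout that interval. ∎

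All five theorems of [1] are now proved.

**Remark.** If every $i\in I$ is compressive, the computation in (c) works with $I'=I$ and $\Gamma_i=\mathcal G_i(Z_0)$ for all $i$. By (3), the Lemma then applies to all solutions near $Z_0$. It therefore also gives Lipschitz dependence on the initial data.

## 5. The energy and the singular sets

We check that the force in [1] is a smooth gradient, and then sharpen an auxiliary result of that paper. As in [1], let $\Omega$ be bounded and simply connected with $C^{2,\alpha}$ boundary. Let $b_i\ne0$ be the Burgers moduli, and set
$$L=\mu\operatorname{diag}(1,\lambda^2),\qquad \Lambda=\operatorname{diag}(\lambda,1),\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad\kappa=\frac{\mu\lambda}{2\pi}\neq0.$$
The force is
$$j_i=b_iJL\Big[\sum_{k\ne i}\mathbf k_k(z_i)+\nabla u_0(z_i)\Big],\qquad \mathbf k_k(x)=\frac{b_k\lambda}{2\pi}\,\frac{J^T(x-z_k)}{|\Lambda(x-z_k)|^2},$$
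where $\operatorname{div}(L\nabla u_0)=0$ in $\Omega$ and $L(\nabla u_0+\sum_k\mathbf k_k)\cdot n=0$ on $\partial\Omega$.

Let $\Phi$ be a conformal map of $\Lambda\Omega$ onto the unit disc. Put $\phi(x)=\Phi(\Lambda x)$ and
$$G(x,y)=\log\left|\frac{1-\overline{\phi(y)}\phi(x)}{\phi(x)-\phi(y)}\right|,\qquad R(x,y)=G(x,y)+\log|\Lambda(x-y)|.$$
The Green function $G$ does not depend on the choice of $\Phi$. Its regular part $R$ is symmetric and real analytic on $\Omega^2$. We have $j=-\nabla U$ for the familiar energy (compare [6, 7])
$$U=\kappa\sum_{i<k}b_ib_k\,G(z_i,z_k)+\frac\kappa2\sum_ib_i^2\,R(z_i,z_i).\tag{6}$$

To verify this, note that $JLJ^T=\mu\Lambda^2$, so $JL\mathbf k_k=\kappa b_k\nabla\log|\Lambda(\cdot-z_k)|$. Since $\Omega$ is simply connected, $JL\nabla u_0=\nabla w$ for a function $w$ that is harmonic in the variable $\Lambda x$. The boundary condition says that $w+\kappa\sum_kb_k\log|\Lambda(\cdot-z_k)|$ is constant on $\partial\Omega$. By the maximum principle, $w=-\kappa\sum_kb_kR(\cdot,z_k)$ up to a constant. Substitution gives $j_i=-\nabla_{z_i}U$.

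The *singular set* $\mathcal S_\ell$ of [1] consists of the points of the $\ell$-th ambiguity set where $\nabla h_\ell=0$. Lemma 2.18 of [1] states that its Hausdorff dimension is at most $2N-2$. We did not need this bound, but (6) gives a stronger statement.

**Proposition.** *If $N\ge2$, then $\mathcal S_\ell$ is empty. If $N=1$, it is at most countable.*

**Proof.** Fix $d\in\mathbb R^2\setminus\{0\}$ and put $h=j_\ell\cdot d$. Only finitely many vectors $d=g^+-g^-$ occur in the definition of $\mathcal S_\ell$.

Let $N\ge2$, fix $Z\in D$ and take $k\ne\ell$. Choose $\Phi$ so that $\phi(z_\ell)=0$. Let $\xi\in\mathbb C\setminus\{0\}$ be the derivative of $\phi$ at $z_\ell$ in the direction $d$. Vary only $z_k$, using the coordinate $\zeta=\phi(z_k)$. By (6),
$$h=\text{const}-\kappa b_\ell b_k\operatorname{Re}\big(\xi/\zeta-\bar\xi\zeta\big).$$
The holomorphic function in parentheses has derivative $-\xi/\zeta^2-\bar\xi$, which is nonzero because $|\zeta|<1$. So $\nabla h$ vanishes nowhere on $D$.

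Let $N=1$, and work in the variable $\Lambda x$. The function $\rho=R(x,x)=\log\big((1-|\Phi|^2)/|\Phi'|\big)$ satisfies $\Delta\rho=-4e^{-2\rho}$. Since $h$ is a nonzero multiple of a directional derivative of $\rho$, it satisfies
$$\Delta h=8e^{-2\rho}h.$$
By Koebe's one-quarter theorem, $\rho\to-\infty$ at the boundary, so $h\not\equiv0$.

At a zero of the analytic function $h$, the equation forces the lowest nonzero homogeneous Taylor term to be harmonic. In a complex coordinate $\zeta$ centred there, this term is $\operatorname{Re}(c\zeta^n)$ with $c\ne0$ and $n\ge1$. Hence $|\nabla h|=n|c||\zeta|^{n-1}+O(|\zeta|^n)$, which is positive for small $\zeta\ne0$. So the set $\{h=0,\ \nabla h=0\}$ is discrete. ∎

## References

1. T. Blass, I. Fonseca, G. Leoni, M. Morandotti, *Dynamics for systems of screw dislocations*, SIAM J. Appl. Math. 75 (2015), 393–419; arXiv:1410.6306.
2. P. Cermelli, M. E. Gurtin, *The motion of screw dislocations in crystalline materials undergoing antiplane shear: glide, cross-slip, fine cross-slip*, Arch. Ration. Mech. Anal. 148 (1999), 3–52.
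3. A. F. Filippov, *Differential Equations with Discontinuous Righthand Sides*, Kluwer, 1988.
4. T. Blass, M. Morandotti, *Renormalized energy and Peach–Köhler forces for screw dislocations with antiplane shear*, J. Convex Anal. 24 (2017).
5. G. A. Bonaschi, P. van Meurs, M. Morandotti, *Dynamics of screw dislocations: a generalised minimising-movements scheme approach*, arXiv:1509.01019.
6. R. Alicandro, L. De Luca, A. Garroni, M. Ponsiglione, *Minimising movements for the motion of discrete screw dislocations along glide directions*, arXiv:1703.04485.
7. T. Hudson, M. Morandotti, *Properties of screw dislocation dynamics: time estimates on boundary and interior collisions*, arXiv:1703.02474.
8. A. Mielke, F. Theil, *On rate-independent hysteresis models*, NoDEA 11 (2004), 151–189.
9. A. Mielke, R. Rossi, *Existence and uniqueness results for a class of rate-independent hysteresis problems*, Math. Models Methods Appl. Sci. 17 (2007), 81–123.
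10. P. Finsler, *Über das Vorkommen definiter und semidefiniter Formen in Scharen quadratischer Formen*, Comment. Math. Helv. 9 (1936/37), 188–192.
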